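\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\AQ}{\operatorname{D}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
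\newcommand{\rank}{\operatorname{rank}}
\newcommand{\card}{\operatorname{card}}

\title[Deviations under flat homomorphisms and localization]{Deviations of local rings under\\ flat homomorphisms and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deviations $\eps_n(R)$ of a commutative noetherian local ring $R$ are a sequence of integers that measure its singularity. We prove that, in characteristic zero, no deviation decreases along a flat local homomorphism and no deviation increases under localization. By work of Lech, Avramov, and Andr\'e, these inequalities were known for $n=1$, for even $n$, and for sufficiently large odd $n$. The first inequality holds more generally whenever some nonzero finitely generated module over the target is flat over the source. The proof uses a trace map on the Hochschild complex.
\end{abstract}

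\maketitle

\section*{Introduction}

Let $(R,\m_R,k)$ be a noetherian local ring. The Poincar\'e series of its residue field can be written uniquely as a product
\begin{equation}\label{e_product}
P^R_k(t)=\sum_{n\ges0}\rank_k\Tor^R_n(k,k)\,t^n
=\prod_{i\ges1}\frac{(1+t^{2i-1})^{\eps_{2i-1}(R)}}{(1-t^{2i})^{\eps_{2i}(R)}},
\end{equation}
and the exponents $\eps_n(R)$ are called the \emph{deviations} of $R$. The first few are familiar invariants. If $\widehat R\cong Q/I$ is a minimal Cohen presentation, then $\eps_1(R)$ is the embedding dimension of $R$, and $\eps_2(R)$ is the minimal number of generators of $I$. The number $\eps_3(R)$ is the minimal number of generators of the first Koszul homology module of a minimal generating set of $I$. The ring $R$ is regular exactly when $\eps_2(R)=0$. By a theorem of Halperin \cite{Hal87}, it is a complete intersection exactly when $\eps_n(R)=0$ for one, equivalently every, $n\ges3$.

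A measure of singularity ought not to increase under localization, and ought not to decrease along flat local maps. For the deviations, this is the problem treated in \cite[Section 7.4]{Avr98}.

\begin{question}\label{q_main}
Let $R\to S$ be a flat local homomorphism and let $\p$ be a prime ideal of $R$. Do the inequalities
\[
\eps_n(R)\les\eps_n(S)\qquad\text{and}\qquad \eps_n(R_\p)\les\eps_n(R)
\]
hold for every $n\ges1$?
\end{question}

The case $n=1$ goes back to Lech \cite{Lec64}. For higher $n$, Avramov \cite{Avr77} showed that there are integers $\delta_i$ with $0\les\delta_i\les\eps_{2i}(S/\m_RS)$ and
\begin{equation}\label{e_defect}
\eps_n(S)=\eps_n(R)+\eps_n(S/\m_RS)-\delta_i\qquad\text{for } n=2i-1,\ 2i .
\end{equation}
Moreover, $\delta_i=0$ for $i\gg0$ by work of Andr\'e \cite{And82}; see also \cite{Avr84}. This answers Question~\ref{q_main} for even $n$, and for all odd $n$ beyond a bound that depends on the rings. As far as we know, the remaining odd degrees have been open since then, beginning with $n=3$. Our first theorem settles them in characteristic zero, under a hypothesis weaker than flatness.

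\begin{introthm}\label{t_A}
Let $R\to S$ be a local homomorphism of noetherian local rings with residue fields of characteristic zero. If $S$ is flat over $R$, or more generally if some nonzero finitely generated $S$-module is flat over $R$, then
\[
\eps_n(R)\les\eps_n(S)\qquad\text{for all } n\ges1 .
\]
\end{introthm}

Many results on deviations have counterparts in rational homotopy theory \cite{AH86}. In that dictionary, $\eps_n$ corresponds to the rank of $\pi_{n+1}$ of a simply connected finite complex, and flat maps correspond to fibrations. The counterpart of Theorem~\ref{t_A} is false for $n=3$, as the Hopf fibration $S^7\to S^4$ shows. A proof must therefore use something special to rings.

Our argument compares Hochschild homology with coefficients in an artinian quotient $F$ of the closed fiber, rather than in the residue field. After a reduction to the finite case, a trace map shows that the algebra $\Tor^R(k,k)$ embeds in the Hochschild homology of $S$ with coefficients in $F$. Its $\eps_n(R)$ algebra generators of degree $n$ are represented in an $F$-module with $\eps_n(S)$ generators. When $n$ is odd, their product is nonzero, and this forces a maximal minor of the coefficient matrix to be nonzero. For $n=1$ the minor is a Jacobian determinant, and the argument is related to the classical trace formula for Jacobians of complete intersections \cite{SS75}.

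The second theorem concerns localization.

\begin{introthm}\label{t_B}
Let $R$ be a noetherian local ring and $\p$ a prime ideal whose residue field has characteristic zero. Then
\[
\eps_n(R_\p)\les\eps_n(R)\qquad\text{for all } n\ges1 .
\]
\end{introthm}

For quotients of regular rings this is known \cite[Section 7.4]{Avr98}, and we use that case in our proofs. The difficulty in general comes from the formal fibers, which need not be complete intersections \cite{FR70}. Theorem~\ref{t_B} makes no assumption on them.

Together, the two theorems answer Question~\ref{q_main} for all noetherian local rings containing $\mathbb Q$. We do not answer it when the residue fields have positive characteristic. Nor do we decide the stronger question of whether $\delta_i=0$ for all $i\ges2$.

Section~\ref{s_prelim} collects the facts we need about deviations and Hochschild complexes. Section~\ref{s_trace} contains the main argument, which treats modules that are free of finite rank over $R$. Theorem~\ref{t_A} is reduced to that case in Section~\ref{s_flat}, and Theorem~\ref{t_B} is proved in Section~\ref{s_local}.

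\section{Preliminaries}\label{s_prelim}

\subsection{Conventions}
Local rings are commutative and noetherian, and $\m_A$ denotes the maximal ideal of a local ring $A$. A \emph{local $k$-algebra with residue field $k$} is one for which $k\to A/\m_A$ is bijective. Unadorned tensor products are taken over the field $k$. For a graded vector space or complex $V$, we write $\Sym V$ for the free graded-commutative algebra on $V$. It is exterior on the odd part of $V$ and polynomial on the even part.

\subsection{Deviations}
Our reference for this material is \cite[Chapter 7]{Avr98}.

\begin{chunk}\label{c_unramified}
Let $(R,\m_R,k)\to(R',\m_{R'},k')$ be a flat local homomorphism with $\m_RR'=\m_{R'}$. Flat base change gives $\Tor^{R'}(k',k')\cong\Tor^R(k,k)\otimes_kk'$, so $\eps_n(R')=\eps_n(R)$ for all $n$. In particular, deviations are unchanged by completion.
\end{chunk}

\begin{chunk}\label{c_complete}
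Let $R$ be a \emph{complete} local ring and $\p$ a prime ideal whose residue field $\kappa$ has characteristic zero. Then
\[
\eps_n(R_\p)\les\eps_n(R)\qquad\text{for all }n\ges1 .
\]
This is contained in \cite[Section 7.4]{Avr98}. We recall a proof.

Write $R=Q/I$ with $Q$ regular local and $I\subseteq\m_Q^2$. By \cite[Section 7.2]{Avr98}, the ring $R$ has a semifree dg algebra resolution $Q[X]$, its minimal model, with $\card X_{n-1}=\eps_n(R)$ for $n\ges2$. Let $P$ be the localization of $Q$ at the preimage of $\p$. Then $\eps_1(R_\p)\les\dim P\les\dim Q=\eps_1(R)$.

For $n\ges2$ we use Andr\'e--Quillen homology. In characteristic zero one has $\eps_n(R_\p)=\rank_\kappa\AQ_n(\kappa/R_\p;\kappa)$, and this homology theory can be computed from semifree dg algebra resolutions \cite[Sections 7 and 9]{Qui70}. As $P$ is regular, $\AQ_n(\kappa/P;\kappa)=0$. The Jacobi--Zariski sequence of $P\to R_\p\to\kappa$ and the resolution $P[X]$ of $R_\p$ thus give
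\[
\eps_n(R_\p)\les\rank_\kappa\AQ_{n-1}(R_\p/P;\kappa)\les\card X_{n-1}=\eps_n(R).
\]
\end{chunk}

\subsection{Hochschild complexes}
For the rest of this section, $k$ is a field of characteristic zero. We follow \cite{Lod98}.

\begin{chunk}\label{c_hochschild}
Let $A\to B$ be a homomorphism of commutative $k$-algebras. The \emph{Hochschild complex} $C(A,B)$ has $C_n(A,B)=B\otimes A^{\otimes n}$. We write its pure tensors as $x[a_1|\dotsb|a_n]$. The differential is $\partial=\sum_{i=0}^n(-1)^id_i$, where
\[
d_i\bigl(x[a_1|\dotsb|a_n]\bigr)=
\begin{cases}
xa_1[a_2|\dotsb|a_n] & \text{if } i=0,\\
x[a_1|\dotsb|a_ia_{i+1}|\dotsb|a_n] & \text{if } 0<i<n,\\
a_nx[a_1|\dotsb|a_{n-1}] & \text{if } i=n.
\end{cases}
\]
The signed shuffle product makes $C(A,B)$ a graded-commutative dg $B$-algebra, in which elements of odd degree square to zero \cite[Section 4.2]{Lod98}. This dg algebra is functorial in the pair $(A,B)$.

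If $A$ is a local $k$-algebra with residue field $k$, then $C(A,k)$ is obtained by applying $k\otimes_A-$ to the bar resolution of $k$ over $A$. Hence
\[
\hh(C(A,k))\cong\Tor^A(k,k).
\]
\end{chunk}

\subsection{The Harrison subcomplex}

\begin{chunk}\label{c_barr}
We use the following theorem of Barr \cite{Bar68}; see also \cite{GS87} and \cite[Section 4.5]{Lod98}. For each $n\ges1$ there is an idempotent $e_n$ in the rational group algebra of the symmetric group on $n$ letters, the first Eulerian idempotent. It acts on $A^{\otimes n}$ by permuting the factors, and has these properties:
\begin{enumerate}
\item The kernel of $e_n$ on $A^{\otimes n}$ is spanned by the shuffle products of two tensors of positive length.
\item On $C_n(A,B)$ one has $\partial\circ(1\otimes e_n)=(1\otimes e_{n-1})\circ\partial$, where $e_0=0$.
\end{enumerate}
Set $L_n(A,B)=B\otimes e_n(A^{\otimes n})$. By (2), these modules form a subcomplex $L(A,B)$ of $C(A,B)$. It consists of free $B$-modules and is functorial in $(A,B)$. For every homomorphism $B\to B'$ of commutative $k$-algebras,
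\[
B'\otimes_BL(A,B)\cong L(A,B').
\]
\end{chunk}

The next lemma is well known. We include the short deduction from \ref{c_barr}.

\begin{lemma}\label{l_free}
Let $A$ be a local $k$-algebra with residue field $k$. The inclusion of $L(A,k)$ in $C(A,k)$ induces an isomorphism of graded algebras
\[
\Sym\hh(L(A,k))\xrightarrow{\ \cong\ }\hh(C(A,k)),
\]
and $\rank_k\hh_n(L(A,k))=\eps_n(A)$ for all $n\ges1$.
\end{lemma}

\begin{proof}
With deconcatenation as coproduct, the graded algebra underlying $C(A,k)$ is a connected commutative Hopf algebra. By \ref{c_barr}(1), the subspace $L(A,k)$ is a complement to the decomposable elements in its augmentation ideal. In characteristic zero, such a Hopf algebra is free as a graded-commutative algebra on any such complement \cite[Theorem 7.5]{MM65}. Therefore the morphism of dg algebras $\Sym L(A,k)\to C(A,k)$ is bijective.

The functor $\Sym$ commutes with homology, by the K\"unneth formula and the exactness of coinvariants for finite groups in characteristic zero. This proves the first assertion. For the second, compare Hilbert series using \ref{c_hochschild} and the uniqueness of the exponents in \eqref{e_product}.
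\end{proof}

\section{Traces of Free Modules}\label{s_trace}

In this section we prove Theorem~\ref{t_A} for modules that are free of finite rank over $R$. The following notation is in force throughout the section.

\begin{chunk}\label{c_setup}
Let $k$ be a field of characteristic zero, and let $\varphi\colon R\to S$ be a local homomorphism of local $k$-algebras, both with residue field $k$. Let $M$ be an $S$-module that is free of finite rank $d\ges1$ over $R$. Define $F$ to be the image of the map
\[
S\longrightarrow\End_k(M/\m_RM).
\]
It is a nonzero quotient of $S$ of finite rank over $k$, and hence an artinian local $k$-algebra with residue field $k$. The ideal $\m_R$ maps to zero in $F$. Thus $\varphi$ and the inclusion $k\subseteq F$ define a morphism of pairs $(R,k)\to(S,F)$, and so a morphism of dg $k$-algebras
\[
\iota\colon C(R,k)\longrightarrow C(S,F)
\quad\text{with}\quad \iota(L(R,k))\subseteq L(S,F).
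\]
\end{chunk}

We need two lemmas. The first applies the generalized trace map that underlies the Morita invariance of Hochschild homology \cite[Section 1.2]{Lod98}.

\begin{lemma}\label{l_trace}
There is a morphism of complexes of $k$-vector spaces $\tau\colon C(S,F)\to C(R,k)$ such that $\tau\iota$ is multiplication by $d$. In particular, $\hh(\iota)$ is injective.
\end{lemma}

\begin{proof}
A basis of $M$ over $R$ determines homomorphisms of $k$-algebras
\[
\rho\colon S\to\Mat_d(R)\qquad\text{and}\qquad\overline\rho\colon F\to\Mat_d(k).
\]
If $s\in S$ has image $\overline s$ in $F$, then $\overline\rho(\overline s)$ is the reduction of $\rho(s)$ modulo $\m_R$. Define
\[
\tau\bigl(x[s_1|\dotsb|s_n]\bigr)=\sum_{i_0,\dotsc,i_n=1}^d
\overline\rho(x)_{i_0i_1}\bigl[\rho(s_1)_{i_1i_2}\big|\dotsb\big|\rho(s_n)_{i_ni_0}\bigr].
\]
For $n=0$ this is the trace of $\overline\rho(x)$.

We check that $\tau$ commutes with each map $d_j$ of \ref{c_hochschild}. When $0<j<n$, this follows from
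\[
\sum_{i_{j+1}}\rho(s_j)_{i_ji_{j+1}}\,\rho(s_{j+1})_{i_{j+1}i_{j+2}}=\rho(s_js_{j+1})_{i_ji_{j+2}},
\]
where $i_{n+1}=i_0$. When $j=0$ or $j=n$, it follows in the same way from the equalities $\overline\rho(x)\overline\rho(\overline s_1)=\overline\rho(xs_1)$ and $\overline\rho(\overline s_n)\overline\rho(x)=\overline\rho(s_nx)$, on summing over $i_1$ and $i_0$ respectively. Hence $\tau$ is a morphism of complexes.

For $r\in R$, the matrix $\rho(\varphi(r))$ is $r$ times the identity. So in the sum defining $\tau\iota(1[r_1|\dotsb|r_n])$, only the $d$ terms with $i_0=\dots=i_n$ contribute, and each equals $1[r_1|\dotsb|r_n]$. The last assertion holds because $d$ is invertible in $k$.
\end{proof}

The second lemma is a form of the existence of minimal complexes over artinian rings. We prove it because the free modules that occur here may have infinite rank.

\begin{lemma}\label{l_minimal}
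Let $L$ be a complex of free $F$-modules and $n$ an integer such that $e=\rank_k\hh_n(k\otimes_FL)$ is finite. There exist elements $y_1,\dotsc,y_e\in L_n$ such that every cycle of $L$ of degree $n$ belongs to
\[
Fy_1+\dots+Fy_e+\partial(L_{n+1}).
\]
\end{lemma}

\begin{proof}
Set $\overline L=k\otimes_FL$. Since $\m_F$ is nilpotent, any family in a free $F$-module that reduces to a basis modulo $\m_F$ is itself a basis, whatever its cardinality.

Choose $h_1,\dotsc,h_e\in L_n$ whose images in $\overline L$ are cycles representing a basis of $\hh_n(\overline L)$. Choose families $(v_\beta)$ in $L_{n+1}$ and $(w_\alpha)$ in $L_n$ such that the images of $(\partial v_\beta)$ and $(\partial w_\alpha)$ are bases of $\partial(\overline L_{n+1})$ and $\partial(\overline L_n)$ respectively. The elements $h_j$, $\partial v_\beta$, $w_\alpha$ together reduce to a basis of $\overline L_n$, so they form a basis of $L_n$. Likewise, the family $(\partial w_\alpha)$ is part of a basis of $L_{n-1}$. There is therefore an $F$-linear map $\sigma\colon L_{n-1}\to L_n$ with $\sigma(\partial w_\alpha)=w_\alpha$ for all $\alpha$.

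The endomorphism $\pi=1-\sigma\partial$ of $L_n$ fixes every cycle and annihilates each $w_\alpha$. Thus every cycle lies in the image of $\pi$, which is generated by the elements $y_j=\pi(h_j)$ and the boundaries $\partial v_\beta$.
\end{proof}

\begin{theorem}\label{t_finite}
In the setting of \ref{c_setup}, one has $\eps_n(R)\les\eps_n(S)$ for all $n\ges1$.
\end{theorem}

\begin{proof}
Fix $n$, and set $r=\eps_n(R)$ and $e=\eps_n(S)$. We may assume $r\ges1$. By Lemma~\ref{l_free}, there are cycles $z_1,\dotsc,z_r\in L_n(R,k)$ whose classes form a basis of $\hh_n(L(R,k))$.

The complex $L(S,F)$ consists of free $F$-modules, and $k\otimes_FL(S,F)\cong L(S,k)$. The $n$th homology of the latter complex has rank $e$, again by Lemma~\ref{l_free}. Let $y_1,\dotsc,y_e\in L_n(S,F)$ be as in Lemma~\ref{l_minimal}. Each $\iota(z_i)$ is a cycle of $L(S,F)$, so it differs by a boundary from an element
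\[
g_i=\sum_{j=1}^ea_{ij}y_j\qquad\text{with } a_{ij}\in F.
\]
The $g_i$ are cycles, although the $y_j$ need not be. By Lemma~\ref{l_trace}, the map $\hh(\iota)$ is an injective homomorphism of graded algebras, and it sends the class of $z_i$ to the class of $g_i$.

Suppose first that $n$ is odd. By Lemma~\ref{l_free}, the classes of $z_1,\dotsc,z_r$ generate an exterior algebra on $r$ variables in $\hh(C(R,k))$, so their product is nonzero. Hence $g_1\dotsm g_r$ has nonzero homology class. In particular, it is a nonzero element of $C(S,F)$. On the other hand, the product in $C(S,F)$ is $F$-bilinear, and the $y_j$ anticommute and square to zero. Therefore
\[
g_1\dotsm g_r=\sum_{1\les j_1<\dots<j_r\les e}\det\bigl(a_{i\,j_s}\bigr)_{1\les i,s\les r}\;y_{j_1}\dotsm y_{j_r}.
\]
The sum cannot be empty, so $r\les e$.

Now suppose that $n$ is even and $r>e$. The rows of the matrix $(a_{ij})$ are then linearly dependent modulo $\m_F$. Choose $c_1,\dotsc,c_r\in k$, not all zero, with $\sum_ic_ia_{ij}\in\m_F$ for each $j$. The cycle $g=\sum_ic_ig_i$ lies in $\m_FC(S,F)$, and so it is nilpotent. Since $\hh(\iota)$ is injective, the class of $\sum_ic_iz_i$ is nilpotent as well. But by Lemma~\ref{l_free}, this class is a nonzero linear form in a polynomial subalgebra of $\hh(C(R,k))$. This contradiction shows that $r\les e$.
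\end{proof}

\begin{example}\label{x_power}
Let $R=k[[t]]$ and $S=M=k[[x]]$, with $\varphi(t)=x^d$ for some $d\ges2$. Then $F=k[x]/(x^d)$. The cycle $1[t]$ generates $\Tor_1^R(k,k)$, and its image in $C(S,F)$ is homologous to $(d\cdot x^{d-1})[x]$. By Lemma~\ref{l_trace} this class is nonzero, but it becomes zero when $F$ is replaced by $k$. So the coefficients cannot be taken in the residue field.
\end{example}

\begin{remark}
Characteristic zero enters the argument both through \ref{c_barr} and Lemma~\ref{l_free}, and through the invertibility of $d$. If $k$ has characteristic $p$ and one takes $d=p$ in Example~\ref{x_power}, then $\hh(\iota)$ is not injective.
\end{remark}

\section{Flat Homomorphisms}\label{s_flat}

We now reduce Theorem~\ref{t_A} to Theorem~\ref{t_finite}. One lemma makes the closed fiber of the module a module of finite length, and a second one makes the residue fields agree.

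\begin{lemma}\label{l_fiber}
Let $R\to S$ be a local homomorphism of local rings with residue fields of characteristic zero, and let $M$ be a nonzero finitely generated $S$-module that is flat over $R$. There exist a complete local ring $S'$, a local homomorphism $R\to S'$, and a finitely generated $S'$-module $M'$ such that:
\begin{enumerate}
\item $M'$ is flat over $R$;
\item $M'/\m_RM'$ is nonzero and has finite length over $S'$;
\item $\eps_n(S')\les\eps_n(S)$ for all $n\ges1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\widehat S$-module $N=(M/\m_RM)\otimes_S\widehat S$ is nonzero by Nakayama's lemma. Let $\q$ be a minimal prime of its support. Let $S'$ be the completion of $\widehat S_\q$, and set $M'=M\otimes_SS'$. Since $\q$ contains $\m_R\widehat S$, the map $R\to S'$ is local.

The ring $S'$ is flat over $S$, which gives (1). One has $M'/\m_RM'\cong N_\q\otimes_{\widehat S_\q}S'$, so (2) follows from the choice of $\q$. Finally, \ref{c_unramified} and \ref{c_complete} give
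\[
\eps_n(S')=\eps_n(\widehat S_\q)\les\eps_n(\widehat S)=\eps_n(S).\qedhere
\]
\end{proof}

\begin{lemma}\label{l_residue}
Let $(R,\m_R,k)\to(S,\m_S,\ell)$ be a local homomorphism, where $S$ is complete and $k$ has characteristic zero. Let $M$ be a finitely generated $S$-module that is flat over $R$, and assume that $M/\m_RM$ is nonzero and has finite length over $S$. Then $S$ has a coefficient field $\ell$, and the map factors through local homomorphisms $R\to R'\to S$, in such a way that:
\begin{enumerate}
\item $R'\to S$ is a homomorphism of local $\ell$-algebras with residue field $\ell$;
\item $M$ is free of finite positive rank over $R'$;
\item $\eps_n(R')=\eps_n(R)$ for all $n\ges1$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is complete, the map extends to $\widehat R\to S$. Choose a coefficient field $k\subseteq\widehat R$ and a presentation $\widehat R=k[[x_1,\dotsc,x_c]]/I$. The extension $k\subseteq\ell$ is separable, so the image of $k$ in $S$ is contained in a coefficient field $\ell$ of $S$ \cite[Theorem 28.3]{Mat86}. Set
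\[
R'=\ell[[x_1,\dotsc,x_c]]\big/I\,\ell[[x_1,\dotsc,x_c]].
\]
Sending each $x_i$ to its image in $S$ defines a local homomorphism of $\ell$-algebras $R'\to S$ that extends $\widehat R\to S$. This gives (1). The map $R\to R'$ is flat and $\m_RR'=\m_{R'}$, so (3) holds by \ref{c_unramified}.

The $\ell$-vector space $M/\m_{R'}M=M/\m_RM$ has finite rank, and $M$ is $\m_{R'}$-adically separated by Krull's intersection theorem over $S$. Since $R'$ is complete, $M$ is finitely generated over $R'$ \cite[Theorem 8.4]{Mat86}. Flat base change gives
\[
\Tor_1^{R'}(\ell,M)=\Tor_1^{R'}(k\otimes_RR',M)\cong\Tor_1^R(k,M)=0.
\]
Hence $M$ is free over $R'$. It is nonzero, so (2) holds.
\end{proof}

The next result is Theorem~\ref{t_A}. A flat homomorphism is the case $M=S$.

\begin{theorem}\label{t_flat}
Let $R\to S$ be a local homomorphism of local rings with residue fields of characteristic zero. If some nonzero finitely generated $S$-module $M$ is flat over $R$, then $\eps_n(R)\les\eps_n(S)$ for all $n\ges1$.
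\end{theorem}

\begin{proof}
Take $S'$ and $M'$ as in Lemma~\ref{l_fiber}. Apply Lemma~\ref{l_residue} to $R\to S'$ and $M'$ to obtain a ring $R'$. The map $R'\to S'$ and the module $M'$ satisfy the hypotheses of \ref{c_setup} over the residue field of $S'$. By Theorem~\ref{t_finite},
\[
\eps_n(R)=\eps_n(R')\les\eps_n(S')\les\eps_n(S).\qedhere
\]
\end{proof}

We record two consequences. The first bounds the failure of additivity in \eqref{e_defect}.

\begin{corollary}
Let $R\to S$ be a flat local homomorphism of local rings with residue fields of characteristic zero. The integers $\delta_i$ in \eqref{e_defect} satisfy
\[
\delta_i\les\eps_{2i-1}(S/\m_RS)\qquad\text{for all } i\ges1 .
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{t_flat} with \eqref{e_defect} for $n=2i-1$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{t_flat}, let $k$ and $\ell$ be the residue fields of $R$ and $S$. The power series $P^S_\ell(t)/P^R_k(t)$ has nonnegative integer coefficients.
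\end{corollary}

\begin{proof}
By \eqref{e_product} and Theorem~\ref{t_flat}, the quotient is a product of nonnegative powers of the series $1+t^{2i-1}$ and $(1-t^{2i})^{-1}$.
\end{proof}

\section{Localization}\label{s_local}

We finish by proving Theorem~\ref{t_B}. The passage from flat maps to localization, by way of the completion, is the standard one; compare \cite[Section 7.4]{Avr98}. The ring $R$ may have mixed characteristic.

\begin{theorem}\label{t_local}
Let $R$ be a local ring and $\p$ a prime ideal whose residue field has characteristic zero. Then $\eps_n(R_\p)\les\eps_n(R)$ for all $n\ges1$.
\end{theorem}

\begin{proof}
By faithful flatness, some prime $\q$ of $\widehat R$ contracts to $\p$. The induced map $R_\p\to\widehat R_\q$ is flat and local, and both residue fields have characteristic zero. Applying Theorem~\ref{t_flat}, \ref{c_complete}, and \ref{c_unramified} in turn, we obtain
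\[
\eps_n(R_\p)\les\eps_n(\widehat R_\q)\les\eps_n(\widehat R)=\eps_n(R).\qedhere
\]
\end{proof}

\begin{corollary}
Let $f\colon Y\to X$ be a flat morphism of locally noetherian schemes over $\mathbb Q$. If $y\in Y$ and $x\in X$ specializes to $f(y)$, then
\[
\eps_n(\mathcal O_{X,x})\les\eps_n(\mathcal O_{Y,y})\qquad\text{for all } n\ges1 .
\]
\end{corollary}

\begin{proof}
The ring $\mathcal O_{X,x}$ is a localization of $\mathcal O_{X,f(y)}$ at a prime ideal, and the map $\mathcal O_{X,f(y)}\to\mathcal O_{Y,y}$ is flat and local. Apply Theorems~\ref{t_local} and~\ref{t_flat}.
\end{proof}

\end{document}
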